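\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{\mathbf k}
\newcommand{\kb}{\overline{\mathbf k}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
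\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Weil representations on Hall algebras]{Weil representations on Hall algebras and Fourier transforms of cuspidal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall algebra of a quiver over a finite field is generated by its cuspidal functions. When the quiver is symmetric, the Fourier transform acts on these functions. We determine its spectrum for every symmetric quiver, every dimension vector and every finite field of odd order $q$. The multiplicities of the eigenvalues are polynomials in $q$ on each residue class modulo $4$. To prove this, we show that a product of general linear and symplectic groups acts on the Hall algebra of an arbitrary quiver through Weil representations, and we compute the trace of each semisimple element on the cuspidal functions. As an application, the permutation representation of $\GL_\ell(\F_q)$ on indecomposable $\ell$-tuples of matrices extends, after a quadratic twist, to $\Sp_{2\ell}(\F_q)$.
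\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $Q$ be a finite quiver and let $\cH$ be its Hall algebra over $\F_q$. When $Q$ has no loops, Ringel \cite{Rin90} and Green \cite{Gr95} identified the subalgebra generated by the vertex simple modules with the positive part of a quantum group. Sevenhant and Van den Bergh \cite{SV01} proved that the whole of $\cH$ is the positive part of a quantum Borcherds algebra. Its generators are the \emph{cuspidal functions}, that is, the primitive elements of $\cH$.

Bozec and Schiffmann \cite{BS19} showed that the space $\cC_d$ of cuspidal functions of dimension vector $d$ has dimension polynomial in $q$. Their positivity conjecture was proved by Davison, Hennecart and Schlegel Mejia \cite{DHS23}. For affine quivers, Hennecart \cite{He21} described the cuspidal functions explicitly, and constructed automorphisms of $\cH$ which permute the homogeneous tubes.

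A basic operation on Hall algebras is the Fourier transform, which identifies the Hall algebras of two orientations of the same graph \cite{Lus90,SV99}. If $Q$ is symmetric, then reversing all arrows gives back $Q$. The Fourier transform is then an automorphism of $\cH$, and so it acts on each $\cC_d$. For the Jordan quiver this is the Fourier transform of invariant functions on $\mathfrak{gl}_n(\F_q)$, which is well understood through the work of Springer, Lusztig, Letellier and others; see \cite{Spr76,Lus87,Let05}. Deng and Li \cite{DL26} have used the transform between the Kronecker quiver and the cyclic quiver with two vertices to study primitive elements in tame type. These works rely on the classification of the orbits, which is not available for wild quivers.

\subsection{Goal}

Our goal is to determine the eigenvalues of the Fourier transform on $\cC_d$, with their multiplicities, for an arbitrary symmetric quiver. We know of no earlier result on this problem in wild type, nor of a published conjecture for the answer. We solve it for all odd $q$. Characteristic $2$ is not treated here.

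The method is to place the Fourier transform inside a finite group of automorphisms of $\cH$. The use of the Weil representation to study the discrete Fourier transform of $\F_q$ is well established; see Gurevich, Hadani and Sochen \cite{GHS08}. We show that the Weil representations attached to all dimension vectors are compatible with the Hall product. The facts about Weil representations that we need are due to G\'erardin \cite{Ge77}.

\subsection{Main results}

Let $\bk=\F_q$ with $q$ odd, and let $\chi$ be the quadratic character of $\bk^\times$. Let $Q$ have vertex set $I=\{1,\dots,r\}$ and $n_{ij}$ arrows from $i$ to $j$. Loops and oriented cycles are allowed. Set
\[
\Gamma=\prod_{i<j}\GL_{n_{ij}+n_{ji}}(\bk)\times\prod_{i}\Sp_{2n_{ii}}(\bk).
\]
This group depends only on the underlying graph. It contains the group $\Gamma_Q=\prod_{i,j}\GL_{n_{ij}}(\bk)$ of linear substitutions of arrows.

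\begin{mainthm}[Theorem \ref{thm:action}, Propositions \ref{prop:subst} and \ref{prop:orient}]\label{thm:A}
The group $\Gamma$ acts on $\cH$ by unitary automorphisms of graded bialgebras. Up to a sign in each degree, the subgroup $\Gamma_Q$ acts by substitution of arrows. The Fourier transforms between different orientations are $\Gamma$-equivariant.
\end{mainthm}

In particular each $\cC_d$ is a representation of $\Gamma$. Let $E_d$ be the space of representations of dimension vector $d$, let $G_d$ be the group of base changes, and put $W_d=E_d\oplus E_d^*$. The signs $\kappa(h)^d$ and $(-1)^{u(h,g)}$ below are defined in \S\ref{subsec:traces}.

\begin{mainthm}[Theorems \ref{thm:trace} and \ref{thm:poly}]\label{thm:B}
For a semisimple element $h\in\Gamma$ we have
\[
\tr(h\mid\cH_d)=\frac{\kappa(h)^d}{|G_d|}\sum_{g\in G_d}(-1)^{u(h,g)}\,|\ker(gh-1\mid W_d)|^{1/2}.
\]
The traces of $h$ on the spaces $\cC_d$ are obtained from these numbers by the twisted denominator identity \eqref{eq:denominator}. If $h^n=1$ with $n$ prime to $q$, then $\tr(h\mid\cC_d)$ is given by a polynomial in $q$ which depends only on $d$, on the eigenvalue type of $h$, and on $q$ modulo $2n$.
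\end{mainthm}

For $h=1$ this reduces to the formula of Kac and Hua \cite{Kac83,Hua00} and the polynomiality theorem of \cite{BS19}, and we follow their way of summing over conjugacy classes. For $h\in\Gamma_Q$ the trace on $\cH_d$ counts, up to sign, the isoclasses fixed by $h$. Counts of this kind were studied by Hubery \cite{Hub04} for automorphisms of quivers.

Now let $Q$ be symmetric, and let $\Phi$ be its Fourier transform, normalized by a Gauss sum as in \eqref{eq:Phi}. Then $\Phi^4=1$. Fix $\iota\in\kb$ with $\iota^2=-1$, and let $e(g,a)$ be the dimension of the $a$-eigenspace of $g\in G_d$ on $E_d\otimes\kb$.

\begin{mainthm}[Theorem \ref{thm:fourier}]\label{thm:C}
We have
\[
\tr(\Phi\mid\cH_d)=\frac1{|G_d|}\sum_{g\in G_d}\big(\chi(-1)q\big)^{e(g,\iota)}.
\]
The multiplicities of $1,-1,\sqrt{-1},-\sqrt{-1}$ as eigenvalues of $\Phi$ on $\cC_d$ are given by \eqref{eq:mult}. They are polynomials in $q$ on each residue class modulo $4$. If $q\equiv1\pmod 4$, then $\Phi$ is conjugate, by an automorphism of $\cH$, to the rescaling of all arrows by $\iota$.
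\end{mainthm}

For a quiver with one vertex and at least two loops, the four eigenvalues become equidistributed as $q\to\infty$ (Corollary \ref{cor:equi}). Theorem \ref{thm:A} also has a consequence which does not mention Hall algebras. The permutation representation of $\Gamma_Q$ on the isoclasses of indecomposable representations of dimension vector $d$ extends, after a quadratic twist, to a representation of $\Gamma$ which does not depend on the orientation (Corollary \ref{cor:indec}).

\subsection{Organization}

In \S\ref{sec:prelim} we recall Hall algebras and Weil representations, and reduce traces on cuspidal functions to traces on $\cH$. The action of $\Gamma$ is constructed in \S\ref{sec:action}, and its character is computed in \S\ref{sec:char}. The Fourier transform is treated in \S\ref{sec:fourier}.

\section{Hall algebras and Weil representations}\label{sec:prelim}

Throughout, $q$ is odd, $v=\sqrt q$, and $\psi$ is a nontrivial additive character of $\bk$. We write $\C[X]$ for the space of complex functions on a finite set $X$.

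\subsection{Hall algebras via functions}

Let $Q=(I,\Omega)$. For $d\in\N^I$ put $V_i=\bk^{d_i}$, $V=\bigoplus_i V_i$, and
\[
E_d=\bigoplus_{(a:i\to j)\in\Omega}\Hom(V_i,V_j),\qquad G_d=\prod_i\GL(V_i).
\]
Let $\cH_d=\C[E_d]^{G_d}$ and $\cH=\bigoplus_d\cH_d$. The Euler form and its symmetrization are
\[
\langle d,d'\rangle=\sum_i d_id'_i-\sum_{i,j}n_{ij}d_id'_j,\qquad (d,d')=\langle d,d'\rangle+\langle d',d\rangle .
\]
The standard basis of $\Z^I$ is denoted by $(\alpha_i)_{i\in I}$.

Let $d=d'+d''$. Fix a graded subspace $U\subset V$ of dimension vector $d''$, together with bases of $U$ and $V/U$. Define $\jmath:\C[E_{d'}\times E_{d''}]\to\C[E_d]$ by
\[
\jmath(\varphi)(x)=\begin{cases}\varphi(x|_{V/U},x|_U)&\text{if }x\text{ preserves }U,\\0&\text{otherwise.}\end{cases}
\]
If $P\subset G_d$ is the stabilizer of $U$, the Hall product of $f'\in\cH_{d'}$ and $f''\in\cH_{d''}$ is
\begin{equation}\label{eq:product}
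f'*f''=\frac{v^{\langle d',d''\rangle}}{|P|}\sum_{g\in G_d}g\cdot\jmath(f'\otimes f'').
\end{equation}
We give $\cH_d$ the Hermitian form $|G_d|^{-1}\sum_x f(x)\overline{f'(x)}$. Green's coproduct is the adjoint of the product. For $d\ne0$, the space $\cC_d$ of cuspidal functions is the orthogonal complement in $\cH_d$ of all products $f'*f''$ with $d',d''\ne0$. Set $\cC=\bigoplus_d\cC_d$.

\subsection{Cuspidal functions}

A vertex is \emph{real} if it carries no loop. For such a vertex $i$, the space $\cC_{\alpha_i}=\cH_{\alpha_i}$ is one-dimensional. Let $(f_j)_{j\in J}$ be a homogeneous basis of $\cC$, with $f_j$ of degree $\beta_j$. We call $j$ real if $\beta_j=\alpha_i$ for a real vertex $i$, and imaginary otherwise.

\begin{theorem}[\cite{SV01}; see \cite{BS19} for quivers with loops]\label{thm:SV}
We have $(\beta_j,\beta_l)\le0$ unless $j=l$ is real. The algebra $\cH$ is generated by the $f_j$. Its defining relations are the quantum Serre relations between $f_j$ and $f_l$, for $j$ real and $l\ne j$, and the relations $f_j*f_l=f_l*f_j$ for $(\beta_j,\beta_l)=0$. In particular $\cH$ is graded by $\N^{(J)}$. Its graded dimension is that of $U(\fn)$, where $\fn$ is the positive part of the Borcherds Lie algebra with matrix $((\beta_j,\beta_l))_{j,l\in J}$.
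\end{theorem}

The last assertion is the character formula for quantum Borcherds algebras \cite{Kan95}, in the form used in \cite{SV01,BS19}. The ideal of relations is stable under $\prod_d\GL(\cC_d)$, so the choice of the homogeneous basis does not matter.

Let $\cW$ be the group generated by the reflections at the real vertices, with length function $l$. For $w\in\cW$ let $\rho-w\rho\in\N^I$ have its usual meaning, and set $w(z^\beta)=z^{w\beta}$. Put
\[
\mathcal F=\{\beta\in\N^I\setminus\{0\}\mid(\beta,\alpha_i)\le0\text{ for all }i\in I\}.
\]
By Theorem \ref{thm:SV}, $\beta_j\in\mathcal F$ for every imaginary $j$.

Let $\sigma$ be a graded algebra automorphism of $\cH$ of finite order which preserves $\cC$ and is the identity on $\cH_{\alpha_i}$ for each real vertex $i$. Define
\[
S_\sigma=\sum_{(c_\beta)}\ \prod_{\beta\in\mathcal F}(-1)^{c_\beta}\tr\big(\sigma\mid\Lambda^{c_\beta}\cC_\beta\big)\,z^{c_\beta\beta}.
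\]
The sum is over the finitely supported families $(c_\beta)\in\N^{\mathcal F}$ such that $(\beta,\beta')=0$ whenever $\beta\neq\beta'$ and $c_\beta c_{\beta'}\ne0$, and $(\beta,\beta)=0$ whenever $c_\beta\ge2$.

\begin{proposition}\label{prop:denominator}
We have
\begin{equation}\label{eq:denominator}
\Big(\sum_d\tr(\sigma\mid\cH_d)\,z^d\Big)\Big(\sum_{w\in\cW}(-1)^{l(w)}z^{\rho-w\rho}\,w(S_\sigma)\Big)=1 .
\end{equation}
This identity expresses $\tr(\sigma\mid\cC_d)$ as a polynomial in the numbers $\tr(\sigma^m\mid\cH_{d'})$, for $m\geq 1$ and $d'\le d$. The polynomial has rational coefficients and depends only on $Q$ and $d$.
\end{proposition}

\begin{proof}
Choose the $f_j$ to be eigenvectors of $\sigma$, with eigenvalues $\xi_j$. Then $\sigma$ acts on the component of $\cH$ of degree $\mu\in\N^{(J)}$ by the scalar $\prod_j\xi_j^{\mu_j}$. So the first factor in \eqref{eq:denominator} is obtained from the graded dimension of $U(\fn)$ by substituting $\xi_jz^{\beta_j}$ for the $j$-th variable.

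By the denominator formula of Borcherds \cite{Bor88}, the inverse of this graded dimension is an alternating sum over $\cW$ and over finite sets of pairwise orthogonal imaginary indices. An element of $\cW$ changes a degree only by real simple roots, and $\xi_j=1$ for $j$ real. Hence the substitution gives the second factor.

If $w\ne1$ and $\beta\in\mathcal F\cup\{0\}$, then $\rho-w\rho+w\beta>\beta$. So for $d\in\mathcal F$ the coefficient of $z^d$ in the second factor is $-\tr(\sigma\mid\cC_d)$ plus a polynomial in traces of $\sigma$ on exterior powers of the $\cC_\beta$ with $\beta<d$. By Newton's identities, these traces are polynomials in the $\tr(\sigma^m\mid\cC_\beta)$. The last assertion follows by induction on $d$, applied to all powers of $\sigma$. For $d\notin\mathcal F$ the trace is $1$ if $d=\alpha_i$ with $i$ real, and $0$ otherwise.
\end{proof}

\subsection{Weil representations}

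Let $W$ be a finite-dimensional $\bk$-space with a symplectic form $\{\,,\}$. Up to isomorphism there is a unique irreducible unitary family of operators $\pi(w)$, $w\in W$, on a space $S_W$, such that
\[
\pi(w)\pi(w')=\psi\big(\tfrac12\{w,w'\}\big)\pi(w+w').
\]
If $W=L\oplus L'$ with $L,L'$ Lagrangian, we may take $S_W=\C[L]$ and
\[
(\pi(y)f)(x)=f(x-y),\qquad(\pi(y')f)(x)=\psi(\{y',x\})f(x)\qquad(y\in L,\ y'\in L').
\]
This is the Schr\"odinger model. The Weil representation $\omega=\omega_W$ is a unitary representation of $\Sp(W)$ on $S_W$ with $\omega(s)\pi(w)\omega(s)^{-1}=\pi(sw)$. It has the following properties \cite[\S\S2--4]{Ge77}.

\begin{itemize}
\item[(W1)] If $W=W'\perp W''$, then $S_W=S_{W'}\otimes S_{W''}$, and $\omega_W$ restricts to $\omega_{W'}\otimes\omega_{W''}$ on $\Sp(W')\times\Sp(W'')$.

\item[(W2)] Let $N\subset W$ be isotropic. Let $\jmath$ be an isomorphism from $S_{N^\perp/N}$ onto the space of $\pi(N)$-fixed vectors in $S_W$ which intertwines the operators $\pi(w)$, $w\in N^\perp$. If $s\in\Sp(W)$ preserves $N$ and induces $\bar s$ on $N^\perp/N$, then
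\[
\omega_W(s)\circ\jmath=\chi(\det(s\mid N))\;\jmath\circ\omega_{N^\perp/N}(\bar s).
\]

\item[(W3)] Let $K/K_0$ be a quadratic extension of finite fields containing $\bk$, and put $q_0=|K_0|$. Suppose that $W$ is an $n$-dimensional $K$-space and $\{\,,\}=\Tr_{K/\bk}B$ for a skew-Hermitian form $B$. For $s$ in the unitary group of $B$,
\[
\tr\omega(s)=(\det\nolimits_K s)^{(q_0+1)/2}\,(-1)^n\,(-q_0)^{\dim_K\ker(s-1)} .
\]
Here the first factor is $\pm1$ and is regarded as a complex number.
\end{itemize}

Suppose that $s$ preserves both $L$ and $L'$. The operator $f\mapsto f\circ s^{-1}$ conjugates $\pi(w)$ to $\pi(sw)$, so it is proportional to $\omega(s)$. Applying (W2) to $N=L'$, whose fixed vectors are the functions supported at $0$, we obtain
\begin{equation}\label{eq:levi}
\begin{aligned}
(\omega(s)f)(x)&=\chi(\det(s\mid L))\,f(s^{-1}x),\\
\tr\omega(s)&=\chi(\det(s\mid L))\,|\ker(s-1\mid W)|^{1/2}.
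\end{aligned}
\end{equation}

\section{Symplectic symmetries of Hall algebras}\label{sec:action}

\subsection{The group $\Gamma$}

Form the double of $Q$ by adding an opposite arrow $a^*$ for each $a\in\Omega$. Let $M_{ij}$ be the $\bk$-span of the arrows from $i$ to $j$ in the double. Give $M=\bigoplus_{i,j}M_{ij}$ the symplectic form with $\{a,a^*\}=1=-\{a^*,a\}$ and all other pairings of arrows zero. It identifies $M_{ji}$ with the dual of $M_{ij}$. We realize $\Gamma$ as the group of isometries of $M$ which preserve every $M_{ij}$. The subgroup $\Gamma_Q$ consists of the elements which preserve both the span of the $a$ and the span of the $a^*$.

For $d\in\N^I$ put
\[
W_d=\bigoplus_{i,j}M_{ij}\otimes\Hom(V_i,V_j),\qquad\{m\otimes x,m'\otimes x'\}=\{m,m'\}\tr(xx'),
\]
where $m\in M_{ij}$ and $m'\in M_{ji}$. The groups $G_d$ and $\Gamma$ act on $W_d$ by commuting isometries. We identify $E_d$ with the Lagrangian spanned by the elements $a\otimes x$. The elements $a^*\otimes x$ span a complementary Lagrangian $E_d^*$. Thus $\C[E_d]$ is a Schr\"odinger model of $W_d$.

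\subsection{The action on the Hall algebra}

The subspace
\[
L_d=\bigoplus_{i<j}M_{ij}\otimes\Hom(V_i,V_j)
\]
is stable under $G_d\times\Gamma$. We define a unitary representation of $G_d\times\Gamma$ on $\C[E_d]$ by
\begin{equation}\label{eq:R}
R_d(g,h)=\chi(\det(gh\mid L_d))\;\omega_{W_d}(gh).
\end{equation}

\begin{lemma}\label{lem:G}
The operators $R_d(g,1)$ give the permutation action of $G_d$ on $\C[E_d]$.
\end{lemma}

\begin{proof}
The determinant of $g$ on $\End(V_i)$ is $1$, and its determinants on $\Hom(V_i,V_j)$ and $\Hom(V_j,V_i)$ are inverse to each other. Since $\chi^2=1$, we get $\chi(\det(g\mid E_d))=\chi(\det(g\mid L_d))$. Now apply \eqref{eq:levi}.
\end{proof}

Hence $R_d(h):=R_d(1,h)$ preserves $\cH_d$.

\begin{theorem}\label{thm:action}
The operators $R_d(h)$ define an action of $\Gamma$ on $\cH$ by unitary automorphisms of graded bialgebras. This action preserves $\cC$, and it is trivial on $\cH_{\alpha_i}$ for each real vertex $i$.
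\end{theorem}

\begin{proof}
Let $d=d'+d''$, and let $U$ and $\jmath$ be as in \eqref{eq:product}. Consider the isotropic subspace
\[
N=\bigoplus_{i,j}M_{ij}\otimes\Hom(V_i/U_i,U_j)\subset W_d .
\]
Its orthogonal $N^\perp$ consists of the elements whose components all preserve $U$. Therefore $N^\perp/N=W_{d'}\perp W_{d''}$.

The spaces $N$ and $N^\perp$ are the direct sums of their intersections with $E_d$ and $E_d^*$. A function on $E_d$ is fixed by $\pi(N\cap E_d^*)$ exactly when it is supported on the representations which preserve $U$. Such a function is also fixed by $\pi(N\cap E_d)$ exactly when it depends only on $x|_{V/U}$ and $x|_U$. So $\jmath$ is an isomorphism onto the $\pi(N)$-fixed vectors. It intertwines the translations by $N^\perp\cap E_d$. It also intertwines the multiplication operators attached to $N^\perp\cap E_d^*$, because the form on $N^\perp$ factors through $N^\perp/N$.

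An element $h\in\Gamma$ preserves $N$, so (W1) and (W2) give
\[
\omega_{W_d}(h)\circ\jmath=\chi(\det(h\mid N))\;\jmath\circ\big(\omega_{W_{d'}}(h)\otimes\omega_{W_{d''}}(h)\big).
\]
Put $\epsilon_{ij}=\chi(\det(h\mid M_{ij}))$. Then $\epsilon_{ii}=1$ and $\epsilon_{ij}=\epsilon_{ji}=\pm1$. Hence
\[
\chi(\det(h\mid N))=\prod_{i<j}\epsilon_{ij}^{\,d'_id''_j+d'_jd''_i},\qquad
\chi(\det(h\mid L_d))=\prod_{i<j}\epsilon_{ij}^{\,d_id_j}.
\]
Since $d_id_j=d'_id'_j+d''_id''_j+(d'_id''_j+d'_jd''_i)$, the signs cancel, and
\[
R_d(h)\circ\jmath=\jmath\circ\big(R_{d'}(h)\otimes R_{d''}(h)\big).
\]
The operator $R_d(h)$ commutes with $G_d$ by Lemma \ref{lem:G}. So \eqref{eq:product} shows that $h$ acts by an algebra automorphism. This automorphism is unitary, so it preserves the coproduct and the cuspidal functions. Finally, $W_{\alpha_i}=0$ for a real vertex $i$.
\end{proof}

\begin{proposition}\label{prop:subst}
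Let $h\in\Gamma_Q$ act on the span of the arrows from $i$ to $j$ in $Q$ by a matrix $A_{ij}$. Then
\[
(R_d(h)f)(x)=\prod_i\chi(\det A_{ii})^{d_i}\cdot f(h^{-1}x).
\]
\end{proposition}

\begin{proof}
We have $\det(h\mid E_d)=\prod_{i,j}(\det A_{ij})^{d_id_j}$ and $\det(h\mid M_{ij})=\det A_{ij}/\det A_{ji}$. Use \eqref{eq:levi}, \eqref{eq:R} and the congruence $d_i^2\equiv d_i\pmod 2$.
\end{proof}

\subsection{Change of orientation}

Let $Q'$ be obtained from $Q$ by reversing the arrows in a subset $\mathcal E\subset\Omega$. We take $a^*$ as the new arrow for $a\in\mathcal E$, and $-a$ as its opposite. Then $M$, $\Gamma$, $W_d$ and $L_d$ are the same for $Q$ and $Q'$. Write $E_d=X\oplus Y$, where $Y$ corresponds to $\mathcal E$. The space of representations of $Q'$ is $X\oplus Y^*$, and the Fourier transform is
\[
\widehat f(x,y')=|Y|^{-1/2}\sum_{y\in Y}\psi(\{y,y'\})\,f(x,y).
\]
It induces a unitary isomorphism from the Hall algebra of $Q$ to that of $Q'$ \cite{Lus90,SV99}. In our normalization, this follows from \eqref{eq:product} and the identity
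\[
\widehat{\jmath(\varphi)}=v^{c}\,\jmath(\widehat\varphi\,),\qquad
c=\sum_{(a:i\to j)\in\mathcal E}(d'_id''_j-d'_jd''_i)=\langle d',d''\rangle_{Q'}-\langle d',d''\rangle_Q .
\]

\begin{proposition}\label{prop:orient}
The map $f\mapsto\widehat f$ is $\Gamma$-equivariant. In particular, the representations $\cH_d$ and $\cC_d$ of $\Gamma$ depend only on the underlying graph of $Q$.
\end{proposition}

\begin{proof}
This map intertwines the operators $\pi(w)$ in the two Schr\"odinger models of $W_d$. By (W2) with $N=0$, it intertwines $\omega_{W_d}$. The scalar in \eqref{eq:R} is the same for $Q$ and $Q'$.
\end{proof}

\section{Character formulas}\label{sec:char}

\subsection{Traces on Hall algebras}\label{subsec:traces}

Let $h\in\Gamma$ be semisimple. For $a\in\kb^\times$ let $m_{ij}(a)$ be the multiplicity of $a$ as an eigenvalue of $h$ on $M_{ij}$. For $g\in G_d$ let $e_{ij}(g,a)$ be the dimension of the $a$-eigenspace of $g$ on $\Hom(V_i,V_j)\otimes\kb$. Both are constant on the orbits of the Frobenius map $a\mapsto a^q$.

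We call such an orbit $O$ \emph{unitary} if $O=O^{-1}$ and $\pm1\notin O$. Choose an element $a_O$ in each unitary orbit, and set
\begin{align}
D(h,g)&=\dim\ker(gh-1\mid W_d)=\sum_{i,j}\sum_a m_{ij}(a)\,e_{ij}(g,a^{-1}),\label{eq:D}\\
u(h,g)&=\sum_i\ \sum_{O\text{ unitary}}m_{ii}(a_O)\,e_{ii}(g,a_O).\label{eq:u}
\end{align}

Decompose $M_{ii}$ into the isotypic components of $h$. The components belonging to $O$ and $O^{-1}$ are in duality. The component of a unitary orbit is a skew-Hermitian space over $\bk(a_O)$, so it has an orthogonal basis. It follows that $M_{ii}$ is an orthogonal sum of $h$-stable pieces of two kinds:
\begin{itemize}
\item[(a)] a sum $L\oplus L'$ of two $h$-stable Lagrangians;
\item[(b)] a skew-Hermitian line over $K=\bk(a_O)$ on which $h$ acts by $a_O$, for a unitary orbit $O$.
\end{itemize}
In case (b) we have $|K|=q_0^2$ and $a_O^{q_0+1}=1$, and there are $m_{ii}(a_O)$ pieces for each $O$. Define
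\begin{equation}\label{eq:kappa}
\kappa_i(h)=\prod_{\text{(a)}}\chi(\det(h\mid L))\prod_{\text{(b)}}\big(-a_O^{(q_0+1)/2}\big)\in\{\pm1\},\qquad\kappa(h)^d=\prod_i\kappa_i(h)^{d_i}.
\end{equation}

\begin{lemma}\label{lem:trace}
The number $D(h,g)$ is even, and
\[
\tr\big(R_d(g,h)\mid\C[E_d]\big)=\kappa(h)^d\,(-1)^{u(h,g)}\,q^{D(h,g)/2}.
\]
In particular $\kappa_i(h)$ is the sign of $\tr(h\mid\cH_{\alpha_i})$, so it does not depend on the decomposition.
\end{lemma}

\begin{proof}
The space $W_d$ is the orthogonal sum of $\bigoplus_{i\ne j}M_{ij}\otimes\Hom(V_i,V_j)$ and of the tensor products of the pieces of $M_{ii}$ with $\End(V_i)$. By (W1), the trace of $\omega(gh)$ is the product of the traces on these summands. Below, $\ker$ denotes the kernel of $gh-1$ on the summand in question.

The first summand is the sum of $L_d$ and a complementary stable Lagrangian. By \eqref{eq:levi} it contributes $\chi(\det(gh\mid L_d))\,|\ker|^{1/2}$. This sign cancels the one in \eqref{eq:R}.

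Recall that $\Ad g_i$ has determinant $1$ on $\End(V_i)$. By \eqref{eq:levi}, a piece of kind (a) contributes $\chi(\det(h\mid L))^{d_i^2}\,|\ker|^{1/2}$.

A piece of kind (b) gives the skew-Hermitian space $K\otimes\End(V_i)$, of dimension $d_i^2$ over $K$. On it $gh$ acts by $a_O\otimes\Ad g_i$, with determinant $a_O^{d_i^2}$. The fixed space has dimension $e=e_{ii}(g,a_O^{-1})=e_{ii}(g,a_O)$ over $K$. By (W3), the contribution is
\[
\big(-a_O^{(q_0+1)/2}\big)^{d_i^2}(-q_0)^e=\big(-a_O^{(q_0+1)/2}\big)^{d_i}(-1)^e\,|\ker|^{1/2}.
\]
In each case the kernel has even dimension over $\bk$. Multiplying the contributions gives the formula. For $d=\alpha_i$ the group $G_d$ acts trivially and $u=0$, which gives the last assertion.
\end{proof}

Averaging over $G_d$ and using Lemma \ref{lem:G}, we obtain the following formula.

\begin{theorem}\label{thm:trace}
For every semisimple $h\in\Gamma$,
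\begin{equation}\label{eq:trace}
\tr(h\mid\cH_d)=\frac{\kappa(h)^d}{|G_d|}\sum_{g\in G_d}(-1)^{u(h,g)}\,q^{D(h,g)/2}.
\end{equation}
The traces of $h$ on the spaces $\cC_d$ are determined by \eqref{eq:trace} and \eqref{eq:denominator}.
\end{theorem}

\subsection{Polynomiality}

We rewrite \eqref{eq:trace} as an Euler product. For partitions $\lambda,\mu$ let $[\lambda,\mu]=\sum_s\lambda'_s\mu'_s$, where the prime denotes the conjugate partition. Let $m_s(\lambda)$ be the number of parts of $\lambda$ equal to $s$, and put
\[
a_\lambda(t)=t^{[\lambda,\lambda]}\prod_{s\ge1}\prod_{p=1}^{m_s(\lambda)}(1-t^{-p}).
\]
A conjugacy class of $G_d$ is described by the partitions $\lambda_{i,x}$, for $i\in I$ and $x\in\kb^\times$, which list the sizes of the Jordan blocks of $g_i$ with eigenvalue $x$. They satisfy $\lambda_{i,x^q}=\lambda_{i,x}$ and $\sum_x|\lambda_{i,x}|=d_i$. By \cite[Chapter IV]{Mac95} and linear algebra,
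\begin{equation}\label{eq:classes}
|Z(g)|=\prod_i\prod_{O}a_{\lambda_{i,O}}\big(q^{|O|}\big),\qquad e_{ij}(g,a)=\sum_{x}[\lambda_{i,x},\lambda_{j,ax}].
\end{equation}
Here $Z(g)$ is the centralizer of $g$, and $O$ runs over all Frobenius orbits in $\kb^\times$.

Suppose that $h^n=1$, with $n$ prime to $q$. Fix a generator $\zeta$ of the group $\mu_n\subset\kb^\times$ of $n$-th roots of unity. The family of integers $m_{ij}(\zeta^t)$, for $i,j\in I$ and $t\in\Z/n$, is the \emph{eigenvalue type} of $h$.

Let $X\subset\kb^\times$ be an orbit of the group generated by $\mu_n$ and the Frobenius map. Define
\[
P_X=\sum_{g}\frac{(-1)^{u(h,g)}\,q^{D(h,g)/2}}{|Z(g)|}\;z^{d},
\]
where the sum is over all $d$ and all conjugacy classes of $G_d$ with eigenvalues in $X$.

An element $x\in\kb^\times$ has \emph{type} $(s,c)$, with $s\ge1$ and $c\in\Z/n$, if $s$ is minimal with $x^{q^s}\in\mu_nx$, and $x^{q^s}=\zeta^cx$. The orbit $X$ of such an element has $ns$ elements. The actions of $\zeta$ and of the Frobenius map on $X$ are determined, up to isomorphism, by $s$, $c$ and $q$ modulo $n$. We may therefore write $P_{s,c}$ for $P_X$. Let $N_{s,c}$ be the number of elements of type $(s,c)$.

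\begin{proposition}\label{prop:euler}
We have
\begin{equation}\label{eq:euler}
\sum_d\kappa(h)^d\tr(h\mid\cH_d)\,z^d=\prod_{s\ge1}\ \prod_{c\in\Z/n}P_{s,c}^{\,N_{s,c}/(ns)} .
\end{equation}
If $d$, the eigenvalue type of $h$ and the class of $q$ modulo $n$ are fixed, then $\kappa(h)^d\tr(h\mid\cH_d)$ is given by a polynomial in $q$ with rational coefficients.
\end{proposition}

\begin{proof}
The eigenvalues of $h$ lie in $\mu_n$. So by \eqref{eq:D}, \eqref{eq:u} and \eqref{eq:classes}, the numbers $D$ and $u$ are additive over the orbits $X$, and $|Z(g)|$ is multiplicative. By \eqref{eq:trace}, the left side of \eqref{eq:euler} is $\prod_XP_X$. Distributing each factor equally among the $ns$ elements of $X$ gives \eqref{eq:euler}.

Fix the eigenvalue type and the class of $q$ modulo $n$. By \eqref{eq:classes} and the evenness of $D$, the coefficients of $P_{s,c}$ are given by rational functions of $q$. Moreover, $P_{s,c}-1$ has no terms of total degree less than $s$. Counting the solutions of $x^{q^s-1}=\zeta^c$ according to their type gives
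\[
q^s-1=\sum_{s'\mid s}\ \sum_{c'}N_{s',c'},
\]
where $c'$ runs over the classes with $c'(1+q^{s'}+\dots+q^{s-s'})\equiv c\pmod n$. The range of summation depends only on $q$ modulo $n$. By induction, each $N_{s,c}$ is a polynomial in $q$.

Hence $\kappa(h)^d\tr(h\mid\cH_d)$ is given by a rational function of $q$ over $\Q$. Its values are rational numbers and sums of roots of unity, so they are integers. A rational function which takes integer values at infinitely many integers is a polynomial. If the given type occurred for only finitely many $q$, the assertion would hold by interpolation.
\end{proof}

\begin{theorem}\label{thm:poly}
If $d$, the eigenvalue type of $h$ and the class of $q$ modulo $2n$ are fixed, then $\tr(h\mid\cC_d)$ is given by a polynomial in $q$ with rational coefficients.
\end{theorem}

\begin{proof}
In \eqref{eq:kappa}, the sign $\chi(\det(h\mid L))$ is a product of factors $a^{(q^s-1)/2}$, one for each irreducible $h$-summand of $L$, where $s$ is the dimension of the summand and $a$ is one of its eigenvalues. Since $a\in\mu_n$, these factors and the factors of kind (b) depend only on the eigenvalue type and on $q$ modulo $2n$. The type of $h$ determines the types of its powers. So Proposition \ref{prop:euler} shows that each $\tr(h^m\mid\cH_{d'})$ is a polynomial in $q$. Now apply Proposition \ref{prop:denominator}.
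\end{proof}

\begin{remark}
For arbitrary $h\in\Gamma$, the trace on $\cH_d$ is still the average of the traces of the $R_d(g,h)$. These are given by the general formula for the Weil character \cite{Th08}, and Proposition \ref{prop:denominator} still applies. We make no claim of polynomiality when $h$ is not semisimple.
\end{remark}

\subsection{Indecomposable representations}

The Lie algebra $\fn$ of Theorem \ref{thm:SV} is generated by $\cC$, and its ideal of relations is stable under $\prod_d\GL(\cC_d)$. So $\Gamma$ acts on each component $\fn_d$, $d\in\N^I$. Let $\mathrm{Ind}_d$ be the set of isoclasses of indecomposable representations of $Q$ over $\bk$ of dimension vector $d$. For $h\in\Gamma_Q$ put $\chi_d(h)=\prod_i\chi(\det A_{ii})^{d_i}$, in the notation of Proposition \ref{prop:subst}.

\begin{corollary}\label{cor:indec}
The representation $\fn_d$ of $\Gamma$ depends only on the underlying graph of $Q$. Its restriction to $\Gamma_Q$ is isomorphic to $\C[\mathrm{Ind}_d]\otimes\chi_d$.
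\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:orient}. Diagonalize an element of $\Gamma$ on $\cC$, as in the proof of Proposition \ref{prop:denominator}. By Theorem \ref{thm:SV}, it has the same traces on the graded components of $\cH$ and of $U(\fn)$. So $\cH\cong\Sym(\fn)$ as graded representations of $\Gamma$.

On the other hand $\chi_{d'+d''}=\chi_{d'}\chi_{d''}$. Proposition \ref{prop:subst} and the Krull--Schmidt theorem therefore give
\[
\cH\cong\Sym\Big(\bigoplus_d\C[\mathrm{Ind}_d]\otimes\chi_d\Big)
\]
as graded representations of $\Gamma_Q$. The result follows by induction on $d$.
\end{proof}

For example, let $Q$ have one vertex and $\ell$ loops. Then the number of isoclasses of indecomposable $\ell$-tuples of $n\times n$ matrices fixed by a substitution $A\in\GL_\ell(\bk)$ depends only on the conjugacy class of $\mathrm{diag}(A,{}^tA^{-1})$ in $\Sp_{2\ell}(\bk)$.

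\section{Fourier transforms of cuspidal functions}\label{sec:fourier}

\subsection{The spectrum}

Assume that $n_{ij}=n_{ji}$ for all $i,j$. Choose an involution $a\mapsto\bar a$ of $\Omega$ which exchanges sources and targets. Let $o_i$ be the number of loops at $i$ which it fixes, and put $o\cdot d=\sum_io_id_i$. The form
\[
b(x,y)=\sum_{a\in\Omega}\tr(x_ay_{\bar a})
\]
on $E_d$ is symmetric, nondegenerate and $G_d$-invariant. Let $\gamma=q^{-1/2}\sum_{t\in\bk}\psi(t^2)$, so that $\gamma^2=\chi(-1)$. The normalized Fourier transform is
\begin{equation}\label{eq:Phi}
(\Phi f)(y)=\gamma^{-o\cdot d}\,|E_d|^{-1/2}\sum_{x\in E_d}\psi(b(x,y))\,f(x).
\end{equation}
By Fourier inversion,
\begin{equation}\label{eq:square}
(\Phi^2f)(x)=\chi(-1)^{o\cdot d}f(-x).
\end{equation}

Define $h_0\in\Gamma$ by $h_0(a)=-\bar a^{\,*}$ and $h_0(a^*)=\bar a$. Then $h_0^2=-1$. On $M_{ij}$, each of the eigenvalues $\iota$ and $-\iota$ has multiplicity $n_{ij}$.

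\begin{lemma}\label{lem:h0}
We have $\Phi=\kappa(h_0)^dR_d(h_0)$ on $\C[E_d]$.
\end{lemma}

\begin{proof}
For $x,y\in E_d$ we have $h_0x\in E_d^*$ and $\{h_0x,y\}=b(x,y)$. The formulas for the Schr\"odinger model give
\[
\Phi\,\pi(x)=\pi(h_0x)\,\Phi,\qquad\Phi\,\pi(h_0x)=\pi(-x)\,\Phi .
\]
So $\Phi$ conjugates $\pi(w)$ to $\pi(h_0w)$ for all $w\in W_d$. By Schur's lemma it is proportional to $R_d(h_0)$. We compare traces on $\C[E_d]$.

The quadratic form $b(x,x)$ is the orthogonal sum of a hyperbolic form and of $o\cdot d$ squares. These are the squares of the diagonal entries of the fixed loops. Hence $\tr\Phi=1$. For $g=1$ we have $D(h_0,g)=u(h_0,g)=0$, so Lemma \ref{lem:trace} gives $\tr R_d(h_0)=\kappa(h_0)^d$.
\end{proof}

Thus $\Phi$ is a unitary algebra automorphism of $\cH$, and Proposition \ref{prop:denominator} applies to it. Recall that $e(g,a)=\sum_{i,j}n_{ij}e_{ij}(g,a)$ is the dimension of the $a$-eigenspace of $g$ on $E_d\otimes\kb$.

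\begin{theorem}\label{thm:fourier}
\begin{enumerate}
\item We have
\begin{align*}
\tr(\Phi\mid\cH_d)=\tr(\Phi^3\mid\cH_d)&=\frac1{|G_d|}\sum_{g\in G_d}\big(\chi(-1)q\big)^{e(g,\iota)},\\
\tr(\Phi^2\mid\cH_d)&=\frac{\chi(-1)^{o\cdot d}}{|G_d|}\sum_{g\in G_d}q^{e(g,-1)},\\
\dim\cH_d&=\frac1{|G_d|}\sum_{g\in G_d}q^{e(g,1)}.
\end{align*}
\item Let $t_m=\tr(\Phi^m\mid\cC_d)$ be the numbers determined by \textup{(1)} and \eqref{eq:denominator}. The eigenvalues of $\Phi$ on $\cC_d$ have multiplicities
\begin{equation}\label{eq:mult}
\mathrm{mult}(\pm1)=\frac{t_0+t_2\pm2t_1}4,\qquad\mathrm{mult}(\pm\sqrt{-1})=\frac{t_0-t_2}4 .
\end{equation}
On each residue class of $q$ modulo $4$, these are polynomials in $q$ with rational coefficients.
\item If $q\equiv1\pmod4$, then $\Phi$ is conjugate under the action of $\Gamma$ to the automorphism $f(x)\mapsto f(\iota^{-1}x)$ of $\cH$.
\end{enumerate}
\end{theorem}

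\begin{proof}
(1) By duality, $e_{ij}(g,-\iota)=e_{ji}(g,\iota)$. Since $n_{ij}=n_{ji}$, formula \eqref{eq:D} gives $D(h_0,g)=2e(g,\iota)$.

If $q\equiv1\pmod 4$, then $\{\iota\}$ and $\{-\iota\}$ are Frobenius orbits and neither is unitary. So $u(h_0,g)=0$. If $q\equiv3\pmod4$, then $\{\iota,-\iota\}$ is a unitary orbit, and $u(h_0,g)=\sum_in_{ii}e_{ii}(g,\iota)$. In this case $e_{ij}(g,\iota)=e_{ij}(g,-\iota)=e_{ji}(g,\iota)$, so $u(h_0,g)\equiv e(g,\iota)\pmod2$.

The formula for $\tr\Phi$ now follows from Theorem \ref{thm:trace} and Lemma \ref{lem:h0}. This trace is real and $\Phi^3=\Phi^{-1}$ is the adjoint of $\Phi$, so $\Phi^3$ has the same trace. The other two formulas follow from \eqref{eq:square} by counting fixed points.

(2) By (1) and Proposition \ref{prop:denominator}, $t_1$ is rational. So $t_3=t_1$, and \eqref{eq:mult} follows from $\Phi^4=1$.

Apply Proposition \ref{prop:euler} with $n=4$ to $h=h_0$, $h=-1$ and $h=1$. By Theorem \ref{thm:trace}, this shows that the three averages in (1) are polynomials in $q$ on each class modulo $4$. The sign $\chi(-1)$ is constant on such a class. Proposition \ref{prop:denominator} gives the same conclusion for the $t_m$.

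(3) Here $\iota\in\bk$. Let $h_1\in\Gamma_Q$ multiply every arrow of $Q$ by $\iota$. For each of $h_0$ and $h_1$, the eigenspaces for $\iota$ and $-\iota$ are complementary Lagrangians of $M$, and they meet $M_{ij}$ in dimension $n_{ij}$. Choose a graded isomorphism between the two $\iota$-eigenspaces, and use its inverse transpose on the $(-\iota)$-eigenspaces. This gives an element of $\Gamma$ which conjugates $h_0$ to $h_1$.

By Lemma \ref{lem:trace}, $\kappa_i(h_0)=\kappa_i(h_1)=\chi(\iota)^{n_{ii}}$. So $\Phi$ is conjugate to $\kappa(h_1)^dR_d(h_1)$. By Proposition \ref{prop:subst}, this is the stated automorphism.
\end{proof}

\subsection{Loop quivers}

Let $Q$ have one vertex and $\ell\ge2$ loops. The group $\cW$ is trivial and no two nonzero dimension vectors are orthogonal. So \eqref{eq:denominator} reads
\begin{equation}\label{eq:free}
1-\sum_{n\ge1}\tr(\Phi^m\mid\cC_n)\,z^n=\Big(\sum_{n\ge0}\tr(\Phi^m\mid\cH_n)\,z^n\Big)^{-1}.
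\end{equation}

\begin{example}
Put $\delta=\chi(-1)$. On $\cH_1$ the traces of $1,\Phi,\Phi^2$ are $q^\ell,1,\delta^\ell$. We compute the traces on $\cC_2$ from the conjugacy classes of $\GL_2(\bk)$.

There are $q-1$ classes whose eigenvalues have ratio $\pm\iota$. Their centralizers have order $(q-1)(q-\delta)$, and $e(g,\iota)=\ell$ on them. The classes whose eigenvalues have ratio $-1$ are $(q-1)/2$ split classes and $(q-1)/2$ nonsplit classes, and $e(g,-1)=2\ell$ on them. On all other classes these exponents vanish. Finally, $e(g,1)$ is $4\ell$ for central $g$ and $2\ell$ otherwise. By Theorem \ref{thm:fourier} and \eqref{eq:free},
\[
t_0=q^{2\ell-1}\,\frac{q^{2\ell}-1}{q^2-1},\qquad t_1=\frac{(\delta q)^\ell-1}{q-\delta},\qquad t_2=q\,\frac{q^{2\ell}-1}{q^2-1}.
\]
For $\ell=2$ and $q=3$, the space $\cC_2$ has dimension $270$. The eigenvalues $1,-1,\sqrt{-1},-\sqrt{-1}$ have multiplicities $76,74,60,60$.
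\end{example}

\begin{corollary}\label{cor:equi}
Fix $\ell\ge2$ and $n\ge1$. As $q\to\infty$ through odd prime powers, each fourth root of unity occurs as an eigenvalue of $\Phi$ on $\cC_n$ with multiplicity $(\frac14+o(1))\dim\cC_n$.
\end{corollary}

\begin{proof}
Let $g\in\GL_n(\bk)$ and $a\ne1$. Let $c$ and $e$ be the dimensions of the eigenspaces of $\Ad g$ for the eigenvalues $1$ and $a$. Then $c+e\le n^2$. By \eqref{eq:classes} and the Cauchy--Schwarz inequality, $e\le c$. Hence $e\le n^2/2$. Also $|Z(g)|\ge(1-q^{-1})^nq^c$, and there are $O(q^n)$ conjugacy classes. So Theorem \ref{thm:fourier}(1) gives
\[
\tr(\Phi^m\mid\cH_n)=O\big(q^{(\ell-1)n^2/2+n}\big)\quad(m=1,2,3),\qquad\dim\cH_n=O\big(q^{(\ell-1)n^2+n}\big).
\]
By \eqref{eq:free}, the first bound also holds with $\cC_n$ in place of $\cH_n$.

On the other hand, $\dim\cH_n\ge q^{\ell n^2}/|\PGL_n(\bk)|\ge q^{(\ell-1)n^2+1}$. If $n=n'+n''$ with $n',n''\ge1$, the second bound gives $\dim\cH_{n'}\dim\cH_{n''}=O(q^{(\ell-1)n^2})$. Therefore
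\[
\dim\cC_n\ge(1-o(1))\,q^{(\ell-1)n^2+1}.
\]
Since $n-1<(\ell-1)n^2/2$, both $t_1/t_0$ and $t_2/t_0$ tend to $0$. The result follows from \eqref{eq:mult}.
\end{proof}

\end{document}
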